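\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exam}[subsection]{Example}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cox}{\mathrm{Cox}}
\newcommand{\Esix}{{\mathbf E}_6}

\title[Relations in Cox rings]{Relations in Cox rings of anticanonical rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
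We describe the minimal relations in the Cox rings of two classes of
rational surfaces of unbounded Picard number. Every rational surface
with an effective anticanonical divisor has a blow-up in one of them.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

To use a universal torsor in arithmetic one needs its equations, that
is, a presentation of the Cox ring
$$
\Cox(X)=\bigoplus_{D\in\Pic(X)}H^0(X,D).
$$
Hassett and Tschinkel \cite{HT} found one for the minimal resolution of
the $\Esix$ cubic surface: there are ten generators and one trinomial
relation. Derenthal \cite{De} then treated all weak Del Pezzo surfaces
with one relation. Presentations are also known for resolved cubic
surfaces \cite{DHHKL}, for rational surfaces of Picard number at most
six \cite{HKL}, for surfaces with a torus action \cite{HS}, and for all
but three of the extremal rational elliptic surfaces \cite{AGL}. On a
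smooth Del Pezzo surface the relations are quadrics, as conjectured by
Batyrev and Popov \cite{BP} and proved in \cite{LV}, \cite{TVV} (see
also \cite{SX}). The Cox ring is finitely generated whenever $-K_X$ is
big \cite{TVV2}. For nef $-K_X$, the degrees of generators are studied
in \cite{AP}.

\

In this paper we put no bound on the Picard number and no genericity
condition on the surface, and we do not assume finite generation. Let $X$ be
a smooth projective rational surface over an algebraically closed field
of characteristic zero. In a degree $D$ which is not ample, we count
minimal generators and relations by restricting to a curve $\Gamma$ with
$D\cdot\Gamma\le 0$. The answer is read off from a monoid of divisor
classes, and the relations are binomials modulo the equation of $\Gamma$
(Proposition~\ref{prop:monoid}). This is elementary, and the
difficulty lies in the ample degrees. There we prove the following.
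\begin{enumerate}
\item[(A)] Suppose $-K_X$ is numerically equivalent to an effective
$\bQ$-divisor $\Delta$ whose integral part contains a chain of four
curves. Then {\em no minimal generator or relation has ample degree},
with one exception: when $\Delta$ is a cycle of four curves we do not
exclude relations with a nonzero quadratic part
(Theorem~\ref{theo:chain}).
\item[(B)] Suppose $X$ is the blow-up of $\bP^2$ in $r\ge 9$ smooth
points, possibly infinitely near, of an integral cubic. Then {\em in an
ample degree $D$ with $-K_X\cdot D\ge 3$ there is no minimal generator,
and every minimal relation has a nonzero quadratic part}
(Theorem~\ref{theo:cubic}).
\end{enumerate}
Apart from its exception, (A) reduces the count of minimal generators
and relations, in all degrees, to monoids. The theorem of \cite{HT}
comes down to a few identities in the Picard group
(Example~\ref{exam:e6}). The three surfaces left open in \cite{AGL}
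satisfy the hypothesis of (A), and all Jacobian rational elliptic
surfaces satisfy that of (B). One might expect, as for Del Pezzo
surfaces, that the relations in (B) never occur. This is false
(Example~\ref{exam:ample}).

Every rational surface with $|-K_X|\neq\emptyset$ has a blow-up to which
(A) or (B) applies. So does the minimal resolution of every log Del
Pezzo surface with global log canonical threshold less than one
(Proposition~\ref{prop:blowup}). A presentation for the original
surface follows by setting some variables equal to $1$, but it need not
be minimal. We do not know whether the conclusion of (B) about relations
holds on every rational surface.

\

The strategy of eliminating curves from a relation one at a time is due
to Laface and Velasco \cite{LV} and Testa, V\'arilly-Alvarado and Velasco
\cite{TVV}; we use it in a dual form. Pairs of disjoint curves, and
restriction to a contracted curve, are used to study generators in
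\cite{AGL} and \cite{AP}. To handle arbitrary Picard number we examine a
curve of least degree that has not been eliminated, and show that its
complement is nef (Lemma~\ref{lem:descent}).

Section~\ref{sect:rel} sets up this method and disposes of the
non-ample degrees. Section~\ref{sect:points} collects what we need about
points on a cubic. We prove (A) in Section~\ref{sect:chain}, which is
independent of Section~\ref{sect:points}, and (B) in
Section~\ref{sect:cubic}.

\section{Generalities on relations}
\label{sect:rel}

Throughout, $X$ is a smooth projective rational surface over an
algebraically closed field $k$ of characteristic zero. We write $K=K_X$,
$R=\Cox(X)$ and $\deg A=-K\cdot A$. A {\em curve} is integral, and it is
{\em negative} if its square is. An effective divisor $A$ has an equation
$x_A\in R$. Components of a member of a linear system are counted with
multiplicity, and the member is {\em reducible} if it has at least two.

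Choose a minimal set of homogeneous generators of $R$, possibly infinite.
Write $R=S/J$, where $S$ is the polynomial ring on this set, and let $\fm$
be the ideal of the variables. Then $J\subset\fm^2$. A {\em minimal
relation} is a homogeneous element of $J\setminus\fm J$, and the number of
minimal relations of degree $D$ is $\dim(J/\fm J)_D$. For $D\ne0$ put
$U_D=(\fm^2/\fm J)_D$, so that
\begin{equation}
\label{eqn:seq}
0\to (J/\fm J)_D\to U_D\to R_D\to(\fm/\fm^2)_D\to 0
\end{equation}
is exact. Multiplying lifts gives maps $R_A\otimes R_{D-A}\to U_D$ for
$A\neq 0,D$. They identify $U_D$ with the quotient of
$\bigoplus_A R_A\otimes R_{D-A}$ by the relations $f\otimes g=g\otimes f$
and $fg\otimes h=f\otimes gh$. Indeed, the inverse sends a monomial
$y_1\cdots y_n$ to $y_1\otimes y_2\cdots y_n$.

Thus the equation $s$ of a reducible member of $|D|$ has a well-defined
class $[s]\in U_D$. Given a linear form $\varphi$ on $U_D$, we write
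$\varphi(s)$ for $\varphi([s])$. This function is linear on
$$
V_A:=x_AR_{D-A}\subset R_D
$$
for each effective $A\neq0$ not of class $D$. To {\em normalize} $\varphi$
is to subtract from it the pull-back of a linear form on $R_D$. We can
always normalize $\varphi$ to vanish on two given spaces $V_A$ and $V_{A'}$.

\begin{defn}
Fix $\varphi$ and $\nu\in\{2,3\}$. A member $H\in|D|$ is {\em active} if
it has at least $\nu$ components and $\varphi(x_H)\ne0$. A curve is
{\em active} if it lies in an active member. An effective divisor is
{\em inactive} if none of its components is active.
\end{defn}

\begin{lem}
\label{lem:active}
Suppose every $\varphi$ can be normalized so that no member of $|D|$ is
active. Then no minimal relation of degree $D$ lies in $\fm^\nu$.
\end{lem}

\begin{proof}
For $f\in J_D\cap\fm^\nu$ the value of $\varphi$ on $f$ is unchanged by
normalization, and afterwards it is zero. Hence $f\in\fm J$.
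\end{proof}

For a curve $\Gamma$, let $M_\Gamma\subset\Pic(X)$ be the monoid of
classes of effective divisors not containing $\Gamma$. Let $G_\Gamma(D)$ be
the graph whose vertices are the classes $A\ne0,D$ with $A$ and $D-A$ in
$M_\Gamma$, where $A$ and $A'$ are joined if $D-A-A'\in M_\Gamma$. The next
statement parallels the familiar count of relations in a semigroup
ring \cite[Chapter 9]{MS}.

\begin{prop}
\label{prop:monoid}
Let $D\neq0$, and let $\Gamma$ be a curve not of class $D$ such that
$R_D\to H^0(\Gamma,D)$ has rank at most one.
\begin{enumerate}
\item If the rank is zero, there are no minimal generators or relations
of degree $D$.
\item Suppose the rank is one, and let $c$ be the number of components
of $G_\Gamma(D)$. If $c=0$, there is one minimal generator of degree $D$ and
no minimal relation. If $c>0$, there is no minimal generator and there are
exactly $c-1$ minimal relations. They can be chosen to be
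binomials modulo $x_\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
The classes $[s]$ with $s\in V_\Gamma$ form a subspace of $U_D$ mapping
isomorphically to $V_\Gamma$. By \eqref{eqn:seq} we may replace
$U_D\to R_D$ by $U_D/V_\Gamma\to R_D/V_\Gamma$. In case (1) both
spaces vanish.

In case (2) fix a linear form $\epsilon$ on $R_D$ with kernel $V_\Gamma$.
For a vertex $A$, both $R_A$ and $R_{D-A}$ have one-dimensional image on
$\Gamma$. So the image of $R_A\otimes R_{D-A}$ in $U_D/V_\Gamma$ is spanned
by one element $u_A$ with $\epsilon(u_A)=1$. These elements span
$U_D/V_\Gamma$, and $u_A=u_{A'}$ if $A$ and $A'$ are joined. Given a
component of the graph, send $f\otimes g$ to $\epsilon(fg)$ if the degree of
$f$ lies in it, and to zero otherwise. This respects the relations defining
$U_D$. Hence $U_D/V_\Gamma$ has a basis indexed by the components. Each
basis element is represented by a multiple of a monomial, and (2) follows.
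\end{proof}

This covers every effective class $D\neq0$ which is not ample. If
$|D|$ has no reducible member then $U_D=0$, so there are $h^0(D)$ minimal
generators and no relation. Otherwise Nakai's criterion gives a curve
$\Gamma$ with $D\cdot\Gamma\le0$. Should $\Gamma$ have class $D$, then
$D^2=0$ and we replace $\Gamma$ by a component of a reducible member. Membership
in $M_\Gamma$ is a question about fixed components, which Harbourne
\cite{Ha2} has answered when $-K$ is effective.

\begin{lem}
\label{lem:descent}
Let $D$ be ample with $\deg D\ge3$, and let $C$ be a curve with $D-C$
effective. If $\Gamma$ is a curve with $(D-C)\cdot\Gamma<0$, then $\Gamma$
is negative and $D\cdot\Gamma<D\cdot C$.
\end{lem}

\begin{proof}
The curve $\Gamma$ is negative, is fixed in $|D-C|$, and differs from $C$.
Put $a=C\cdot\Gamma$ and $U=C+\Gamma$. Then $a>D\cdot\Gamma\ge1$, so
$p_a(U)\ge a-1\ge1$. Contract $(-1)$-curves disjoint from $U$ as long as
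possible, obtaining $\pi:X\to X'$. By Riemann--Roch, $K_{X'}+U$ is
effective. It is nonnegative on $C$ and $\Gamma$. Any other curve on which
it is negative would be a $(-1)$-curve disjoint from $U$, so it is nef.

Write $\pi^*(K_{X'}+U)=K+U-E$, with $E\ge0$ disjoint from $U$. Intersecting
with the effective class $D-U$ gives
$$
D\cdot U\ge\deg D+2p_a(U)-2\ge2a-1 .
$$
Since $D\cdot\Gamma\le a-1$, we get $D\cdot C\ge a$.
\end{proof}

\section{Generalities on points on a cubic}
\label{sect:points}

In this section $X$ carries an integral curve $Z\in|-K|$ and has Picard
number $r+1\ge10$. Put $z=x_Z$. Every negative curve other than $Z$ is a
$(-1)$-curve, or a $(-2)$-curve disjoint from $Z$.

The surface $X$ dominates $\bP^2$, and each birational morphism to $\bP^2$
blows up smooth points of a cubic. It gives a {\em marking}
$L,E_1,\dots,E_r$, consisting of the class of a line and the total transforms
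of the centers, taken in any order. Each $E_i$ meets $Z$ in one smooth point
$p_i$. It is a $(-1)$-curve, or the sum of a $(-2)$-curve and another
$E_j$. We say that $i$ {\em precedes} $j\neq i$ if $E_i-E_j$ is effective;
it is then a sum of $(-2)$-curves. We have $p_i=p_j$ exactly when one of the two
indices precedes the other. We write $(n;m_1,\dots,m_r)$ for $nL-\sum m_iE_i$.

A triple of distinct indices defines a {\em root} $\beta=L-E_i-E_j-E_l$ and
a reflection $G\mapsto G+(G\cdot\beta)\beta$. These reflections and the
permutations of the $E_i$ generate the Weyl group $W$. A class is
{\em exceptional} if it is conjugate to $E_r$. It is {\em standard} if
$$
m_1\ge\dots\ge m_r\ge0,\qquad n\ge m_1+m_2+m_3 .
$$
We use the following classical facts (see \cite{Na}, \cite{Ha1}, \cite{DO}).
\begin{itemize}
\item Any two markings are conjugate under $W$.
\item If a triple contains all predecessors of its members and its root is
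not effective, its reflection carries the marking to a marking. This is a
quadratic transformation.
\item Distinct exceptional classes have nonnegative intersection. For $r=9$,
every class of degree $1$ and square $-1$ is exceptional.
\item An orbit contains at most one standard class. Its stabilizer is
generated by those transpositions $(i\ i+1)$ which fix it, together with the
reflection of $\{1,2,3\}$ if that fixes it.
\end{itemize}

Put $Q_h=L-E_h$ and $Z_l=3L-E_1-\dots-E_l$. A standard class $G$ is a sum of
classes $L,Q_1,Q_2$ and $Z_l$ with $l\ge3$. With $\kappa=m_3$ we also have
\begin{equation}
\label{eqn:T}
G=-\kappa K+T,\qquad T=aL+a_1Q_1+a_2Q_2+\sum_{l\ge3}u_lE_l ,
\end{equation}
where $a=n-m_1-m_2-m_3$, $a_h=m_h-\kappa$ and $u_l=\kappa-m_l$ are
nonnegative.

Let $\cT$ be the convex $W$-invariant cone of classes which are nonnegative
on all exceptional classes. It contains $L$, $Q_h$ and $Z_l$, and hence the
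standard classes. Conversely, minimizing $n$ shows that each class in $\cT$
is conjugate to a standard one. As $T$ is a sum of exceptional classes, a
standard class satisfies
\begin{equation}
\label{eqn:square}
G^2=\kappa\deg G+T\cdot G\ge\kappa\deg G .
\end{equation}

\begin{defn}
A class is {\em full} if it is exceptional, or if it lies in $\cT$, has
positive degree, and is not conjugate to $tQ_1$ with $t\ge2$.
\end{defn}

If $G$ is full, $e$ is exceptional and $G\cdot e\ge1$, then $G+e$ is full.
Indeed it lies in $\cT$, and it has positive square or degree two. For
$r=9$, a class of degree $1$ and square at least $-1$ is full, since it equals
$e-tK$ with $e$ exceptional and $t\ge0$.

\begin{lem}
\label{lem:full}
If $G$ is full then $R_G\to H^0(Z,G)$ is surjective.
\end{lem}

\begin{proof}
Full classes are effective by Riemann--Roch, so we may induct on the
intersection with an ample class. Choose a marking with $n$ minimal. Suppose
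a $(-2)$-curve $\alpha$, whose class is a root or a difference $E_i-E_j$, has
$G\cdot\alpha=-t<0$. Then $G-t\alpha$ is conjugate to $G$ and $x_\alpha$ has
no zero on $Z$, so we conclude by induction.

Otherwise we can order the marking with decreasing multiplicities and with
predecessors first. Let $\beta$ be the root of $\{1,2,3\}$. If $\beta$ is
effective, it is a sum of $(-2)$-curves of the above kinds, so
$G\cdot\beta\ge0$. If not, the same inequality holds by minimality of $n$.
Hence $G$ is $E_r$ or is standard. The first case is clear. In the second,
$G$ is nef by \eqref{eqn:T}, and it is big or equal to $Q_1$. Thus
$H^1(K+G)=0$.
\end{proof}

\begin{coro}
\label{coro:span}
Let $\deg B\ge2$, and let $e,e'$ be divisors $E_i$ from markings of $X$,
meeting $Z$ in $p,p'$. Suppose $B-e$ and $B-e'$ are full.
\begin{enumerate}
\item If $p\ne p'$ then $R_B$ lies in the ideal $(z,x_e,x_{e'})$, unless
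$\cO_Z(B)\simeq\cO_Z(p+p')$. This exception requires $\deg B=2$, and among
three distinct points it occurs for at most one pair.
\item If $e,e'$ belong to one marking, $e$ precedes $e'$ and $B\cdot e'\ge1$,
then $R_B$ lies in $(z,x_{e-e'})$.
\end{enumerate}
\end{coro}

\begin{proof}
By Lemma~\ref{lem:full}, the ideal $(z,x_e)$ contains all sections of $B$
vanishing at $p$, and similarly for $e'$. So (1) is Riemann--Roch on $Z$. In
(2) the class $B-e+e'$ is full and $x_{e-e'}$ has no zero on $Z$.
\end{proof}

\begin{lem}
\label{lem:subtract}
Let $i$ and $j$ be distinct indices, both at least $3$.
\begin{enumerate}
\item Let $B$ be standard of degree at least $2$, and not of the form $tQ_1$
with $t\ge2$. Then $B-E_i$ is full.
\item Let $D$ be standard and ample of degree at least $3$. Then
$D-E_i-E_j$ is full, unless $r=9$ and $D=(12;4^8,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The class $B-E_i$ is a convex combination of permutations of $B-E_3$.
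Likewise $D-E_i-E_j$ is a convex combination of permutations of $D-E_3-E_4$.
So for membership in $\cT$ it suffices to treat the indices $3$ and $4$. Call
$Q_1,Q_2,Z_7,2Z_8$ the {\em basic} classes. If $Y$ is basic then $Y-E_3$ and
$Y-E_4$ are exceptional.

(1) The case where $B$ is basic is immediate. Otherwise write $B=Y+B'$
with $Y\ne Q_2$ basic, using $L=Q_1+E_1$ or $Z_l=Z_7+E_{l+1}+\dots+E_7$ if
necessary. Then $B-E_3$ is nonnegative on all exceptional classes except
possibly $e=Y-E_3$. Every summand of $B'$ meets $e$ positively, apart from
$Q_1$ when $Y=Q_1$. Hence $B'\cdot e\ge1$ and $B-E_3\in\cT$. If $\deg B\ge5$
then $B^2>2\kappa+1$: use \eqref{eqn:square} for $\kappa\geq1$, and note that
$B\neq L,tQ_1$ for $\kappa=0$. So $B-E_i$ is not conjugate to $tQ_1$ with
$t\ge2$.

(2) The class $N=D+K$ is standard. Let $N_0$ be the sum of those of its
summands $L,Q_h,Z_l$ which have positive degree. Then
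$\deg N_0\ge\deg D+r-9\ge3$.

Suppose that $\deg N_0\ge4$ or $N_0=L$. Up to adding classes $L,Q_h,Z_l,E_l$,
the class $N$ is then $L$, or a sum of two basic classes, or $Z_5$, or
$Z_6+Z_8$. Subtracting $E_3+E_4$ from any of these leaves one exceptional class
or a sum of two distinct ones. In the last two cases we use
\begin{align*}
Z_5-E_3-E_4&=(L-E_3-E_4)+(2L-E_1-\dots-E_5),\\
Z_6+Z_8-E_3-E_4&=(Z_7-E_3)+(Z_7+E_7-E_8-E_4).
\end{align*}
So $(N-E_3-E_4)\cdot w\ge-1$ for every exceptional $w$, the case $w=E_l$
being clear. Thus $D-E_3-E_4\in\cT$. If $\deg D\ge6$ then $T\ne0$, and
\eqref{eqn:square} gives $D^2>6\kappa\ge4\kappa+2$. So $D-E_i-E_j$ is not
conjugate to $tQ_1$ with $t\ge2$.

In the remaining cases $r=9$ and $D=-mK+N_0$, where $m\ge1$ and $N_0$ is one of
$Z_6$, $Q_1+Z_8$, $Z_7+Z_8$, $3Z_8$. The class $D-E_i-E_j$ has degree one. Its
square is at least $D^2-4\kappa-2$, which equals $2m-3$, $2m-1$, $2m-3$,
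$2m-5$ respectively. This is at least $-1$ unless $D=-K+3Z_8$.
\end{proof}

\section{Surfaces with an anticanonical chain}
\label{sect:chain}

A {\em chain of four curves} consists of four distinct curves, each
meeting the next. We consider surfaces with the following property:
\begin{enumerate}
\item[(A)] there is an effective $\bQ$-divisor $\Delta\equiv-K$ such that
$\lfloor\Delta\rfloor$ contains a chain of four curves.
\end{enumerate}

\begin{prop}
\label{prop:blowup}
Suppose that $X$ has a singular anticanonical divisor, or an effective
$\bQ$-divisor $\Delta\equiv-K$ such that $(X,\Delta)$ is not log canonical.
Then some iterated blow-up of $X$ satisfies {\rm (A)}.
\end{prop}

\begin{proof}
Blowing up a point where $\Delta$ has multiplicity $\mu\ge1$ gives an
effective anticanonical $\bQ$-divisor, in which the new curve has coefficient
$\mu-1$. At a point where the pair is not log canonical we have $\mu>1$. By
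blowing up such points we may assume that some curve $C$ has coefficient $a>1$.
Blow up a general point of $C$, and then repeatedly the point where $C$ meets
the last exceptional curve. The new curves form a chain, and the $j$th has
coefficient at least $j(a-1)$. This gives (A).

A singular anticanonical divisor which is log canonical has a node. In that
case we blow up nodes repeatedly.
\end{proof}

If instead $X$ has a smooth anticanonical curve, blowing up points on it leads
to the setting of Section~\ref{sect:points}. In either case we recover the
original ring: for the blow-up $\tilde X\to X$ of a point, with exceptional
curve $E$, one has $\Cox(X)=\Cox(\tilde X)/(x_E-1)$ \cite[\S2]{HKL}.

\

From now on assume (A), and put $Z=\lfloor\Delta\rfloor$.

\begin{lem}
\label{lem:shape}
\begin{enumerate}
\item If $U$ is a divisor with $0<U\le\Delta$ and $U\ne\Delta$, then
$h^1(\cO_U)=0$. In particular $\chi(\cO_U)\ge1$.
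\item The components of $Z$ are smooth rational curves with normal crossings.
Either their dual graph is a forest, or $\Delta$ is a reduced cycle of
$n\ge4$ curves.
\item A negative curve $C$ not contained in $Z$ satisfies $Z\cdot C\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $h^1(\cO_U)=h^0(K+U)$ and $K+U\equiv U-\Delta$, which gives (1). If
$Z_{\rm red}\ne\Delta$, then (1) shows that $Z_{\rm red}$ is a forest as
described. Otherwise the same holds for each proper subcurve of $\Delta$. By
adjunction each component then meets the rest twice, so $\Delta$ is a cycle.
For (3), let $\gamma<1$ be the coefficient of $C$ in $\Delta$. Then
\[
0=(K+\Delta)\cdot C\ge(K+C)\cdot C-(1-\gamma)C^2+Z\cdot C>-2+Z\cdot C.\qedhere
\]
\end{proof}

We use Kawamata--Viehweg vanishing in Sakai's form \cite[Theorem 5.1]{Sa}:
if $M$ is a nef and big $\bQ$-divisor on $X$, then
$H^1(K+\lceil M\rceil)=0$. No normal crossings hypothesis is needed.

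\begin{lem}
\label{lem:path}
Let $B$ be nef, and let $\Gamma_0,\Gamma_1$ be disjoint curves in one
connected component of $Z$. Suppose that every path from $\Gamma_0$ to
$\Gamma_1$ in the dual graph of $Z$ has an interior vertex on which $B$ is
positive. Then $R_B$ lies in the ideal $(x_{\Gamma_0},x_{\Gamma_1})$.
\end{lem}

\begin{proof}
By the Koszul sequence it suffices to show that $H^1(G)=0$ for
$G=B-\Gamma_0-\Gamma_1$. Choose a component $C\ne\Gamma_0,\Gamma_1$ of $Z$
with $B\cdot C>0$. For small rational $\epsilon>0$ the class $B+\epsilon C$ is
nef and big. Write
$\lfloor\Delta-\epsilon C\rfloor=\Gamma_0+\Gamma_1+Z'$, so that $Z'\ge0$. Then
$$
G-Z'\equiv K+(B+\epsilon C)+\{\Delta-\epsilon C\},
$$
and therefore $H^1(G-Z')=0$. It remains to show that $H^1(\cO_{Z'}(G))=0$.

Suppose not, and take $0<Y\le Z'$ minimal with $H^1(\cO_Y(G))\ne0$. Then $Y$
is connected. For each component $Y_1$, minimality gives
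$H^1(\cO_{Y_1}(G-Y+Y_1))\ne0$, so that $G\cdot Y_1\le(K+Y)\cdot Y_1$. Summing
over the components,
$$
0\le B\cdot Y\le\Gamma_0\cdot Y+\Gamma_1\cdot Y-2\chi(\cO_Y).
$$
On the other hand, Lemma~\ref{lem:shape}(1) applied to $Y+\Gamma_i$ gives
$\Gamma_i\cdot Y\le\chi(\cO_Y)$. Hence $B\cdot Y=0$ and
$\Gamma_i\cdot Y=\chi(\cO_Y)\ge1$. So $Y$ joins $\Gamma_0$ to $\Gamma_1$
through curves orthogonal to $B$, contrary to the hypothesis.
\end{proof}

\begin{theo}
\label{theo:chain}
Let $X$ satisfy {\rm (A)} and let $D$ be ample. Then $\Cox(X)$ has no minimal
generator of degree $D$. If $\Delta$ is not a cycle of four curves, it has no
minimal relation of degree $D$. If $\Delta$ is such a cycle, every minimal
relation of degree $D$ contains a monomial $yy'$, where $y$ and $y'$ are
generators of nef degree.
\end{theo}

\begin{proof}
Lemma~\ref{lem:path} with $B=D$ gives the first assertion. For the others,
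take $\nu=2$ and a linear form $\varphi$ on $U_D$. Note that
$\deg D=D\cdot\Delta\ge4$. A fixed component of $|D-C|$ is active if $C$ is.
So Lemma~\ref{lem:descent} gives:
\begin{enumerate}
\item[$(*)$] if $C$ minimizes $D\cdot C$ among active negative curves, then
$D-C$ is nef.
\end{enumerate}

{\em The forest case.} Let $\Gamma_0,W_1,W_2,\Gamma_1$ be the chain, and
normalize $\varphi$ to vanish on $V_{\Gamma_0}$ and $V_{\Gamma_1}$. Let $H$
be an active member, and let $0<B<H$ be a nef subdivisor. Then $x_B$ is not in
$(x_{\Gamma_0},x_{\Gamma_1})$, since $\varphi(x_H)\ne0$. So
$B\cdot W_1=B\cdot W_2=0$ by Lemma~\ref{lem:path}.

Consequently a curve $C$ as in $(*)$ has $C\cdot W_i=D\cdot W_i>0$ for $i=1,2$.
This contradicts Lemma~\ref{lem:shape}(2) if $C$ lies in $Z$, and
Lemma~\ref{lem:shape}(3) if it does not. So every component of $H$ is nef, and
hence orthogonal to $W_1$. This is impossible, because $D$ is ample. Thus no
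member is active, and Lemma~\ref{lem:active} applies.

{\em The cycle case.} Write $\Delta=W_1+\dots+W_n$ in cyclic order, and
normalize $\varphi$ to vanish on $V_{W_1}$ and $V_{W_3}$. We claim that it then
vanishes on every $V_{W_j}$. Let $j\ne1,3$, with $B=D-W_j$ effective. By
Lemma~\ref{lem:shape} the class $B$ is nef. It is positive on the components
disjoint from $W_j$. It is also positive on $W_j$; when $W_j^2>0$ this follows
from the Hodge index theorem. So Lemma~\ref{lem:path} applies to $B$, $W_1$ and
$W_3$, which proves the claim.

Let $B$ be a proper nef subdivisor of an active member. Then $B$ is not positive
on two disjoint components of $\Delta$. Otherwise Lemma~\ref{lem:path} would
apply to the two neighbors of one of them. In particular $B$ is positive on at
most two components.

A curve $C$ as in $(*)$ is not in $\Delta$ and meets at most one $W_j$. Then
$D-C$ is positive on three components, a contradiction. So all components of an
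active member $H$ are nef. Some component is positive on $W_1$ and another
is positive on $W_3$. Their sum is not a proper subdivisor, so it is $H$. Each is
positive on at most two of the $W_j$, which forces $n=4$. Thus $\varphi$
vanishes if $n>4$. If $n=4$ it vanishes on all monomials except products of two
generators of nef degree. We conclude as in Lemma~\ref{lem:active}.
\end{proof}

\begin{exam}
\label{exam:e6}
Let $X$ be the resolution of the $\Esix$ cubic surface, with the notation of
\cite[\S3]{HT}. Its negative curves are a chain $F_1,F_3,F_6,F_5,F_4,\ell$ and
a curve $F_2$ meeting $F_6$. They support an anticanonical divisor, so
Theorem~\ref{theo:chain} excludes all ample degrees. The nef classes are
generated by the dual basis $A_1,\dots,A_6,A_\ell$, which consists of globally
generated classes. We have
\begin{align*}
A_3&=2A_1+F_1=A_2+F_2+\ell+F_4+F_5+F_6,\\
A_4&=A_\ell+\ell=A_3+F_1+F_2+2F_3+F_5+2F_6,\\
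A_5&=A_\ell+2\ell+F_4=A_1+A_2+F_1+F_2+F_3+F_6,\\
A_6&=A_\ell+3\ell+2F_4+F_5=2A_2+F_2=3A_1+2F_1+F_3.
\end{align*}
Let $\Gamma$ be a negative curve. By these identities, the rank six monoid
$M_\Gamma\cap\Gamma^\perp$ is generated by those of the ten classes
$F_1,\dots,F_6,\ell,A_1,A_2,A_\ell$ which are orthogonal to $\Gamma$. For
$\Gamma=F_6$ there are six, and the monoid is free. Otherwise there are seven,
with one relation, which equates two of the expressions for $A_6$. By
Proposition~\ref{prop:monoid}, the Cox ring has ten generators and one relation,
of degree $A_6$. It is therefore the relation coming from the equation of the
cubic, and we recover the main theorem of \cite{HT}.
\end{exam}

\section{Surfaces with an integral anticanonical curve}
\label{sect:cubic}

We return to the assumptions and notation of Section~\ref{sect:points}.

\begin{theo}
\label{theo:cubic}
Let $X$ have an integral anticanonical curve $Z$, and suppose $K^2\le0$. Let $D$
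be ample with $d=\deg D\ge3$. Then $\Cox(X)$ has no minimal generator of degree
$D$, and every minimal relation of degree $D$ has a nonzero quadratic part.
\end{theo}

Ample classes of degree one are covered by Proposition~\ref{prop:monoid} with
$\Gamma=Z$. In degree two $R_D/V_Z$ has dimension two, so the minimal relations
can be chosen with at most three terms modulo $z$. We do not count them.

We first explain how to choose markings. Given a nef class $B$, order divisors
$A$ lexicographically by $(B\cdot A,D\cdot A)$. Nonzero effective divisors are
positive in this order. Take a marking with $L$ minimal, numbered so that the
$E_i$ decrease. Then every root is nonnegative, since otherwise the quadratic
transformation of $\{1,2,3\}$ would lower $L$. We call such a marking
{\em adapted} to $B$. In it $B$ is standard, and a root $\beta$ with
$B\cdot\beta=0$ has $D\cdot\beta\ge0$.

Take $B=D$. By Lemma~\ref{lem:subtract}(1) and Corollary~\ref{coro:span},
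\begin{equation}
\label{eqn:gen}
R_D\subset(z)+(x_\Gamma:\Gamma\text{ a component of }E_{r-1}+E_r).
\end{equation}
So there is no minimal generator of degree $D$.

For relations take $\nu=3$ and a linear form $\varphi$ on $U_D$. We will always
normalize $\varphi$ to vanish on $V_Z$. Let $C$ be a curve, and suppose that
Corollary~\ref{coro:span} puts $R_{D-C}$ in an ideal generated by $z$ and
equations of inactive divisors. Then $\varphi$ vanishes on $V_C$, so $C$ is
inactive. This is how the corollary is used below.

\begin{prop}
\label{prop:core}
We can normalize $\varphi$ so that it vanishes on $V_Z$, and so that
$E_3,\dots,E_r$ are inactive in every marking for which $D$ is standard.
\end{prop}

\begin{proof}
Let $e,e'$ be disjoint $(-1)$-curves with $D-e-e'$ full. By
Lemma~\ref{lem:full},
$$
V_{e'}\cap(V_Z+V_e)=(V_{e'}\cap V_Z)+(V_{e'}\cap V_e).
$$
So we can normalize $\varphi$ to vanish on $V_Z$, $V_e$ and $V_{e'}$.

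Call a marking {\em good} if $D$ is standard in it. As $D$ is ample, a
predecessor has strictly larger multiplicity, and a root orthogonal to $D$ is not
effective. So each of the generators of the stabilizer of $D$ listed in
Section~\ref{sect:points} carries good markings to good markings. Any two good
markings are linked by a sequence of such steps.

Assume first that $D\ne(12;4^8,1)$, and fix a good marking. Then $E_r$ is a
curve. If $E_{r-1}$ is a curve too, normalize as above with these two curves.
Otherwise $\alpha=E_{r-1}-E_r$ is a curve, and we normalize $\varphi$ to vanish
on $V_Z$ and $V_\alpha$. Then $E_r$ is inactive by Lemma~\ref{lem:full}, because
$D-E_r-\alpha=D-E_{r-1}$ is full. In both cases $E_{r-1}$ and $E_r$ are inactive.

Each step between good markings keeps at least two of $E_3,\dots,E_r$ in this
range. So it suffices to show that if two of them, $E_i$ and $E_j$, are inactive,
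then all are. An active component $C$ of one of them is $E_l$ or $E_l-E_{l'}$,
with $l\ge3$ and $l\ne i,j$. By Lemma~\ref{lem:subtract}(2), the class
$D-E_l-E_i$ is full, and it meets $E_{l'}$ positively. So $D-C-E_i$ is full, and
likewise $D-C-E_j$.

If $i$ precedes $j$, then $C\cdot E_j=0$, as $C$ is not a component of $E_i$.
Now Corollary~\ref{coro:span}(2) gives a contradiction. If $p_i\ne p_j$, then
Corollary~\ref{coro:span}(1) shows that $C=E_l$ and
$\cO_Z(D)\simeq\cO_Z(p_i+p_j+p_l)$. This determines $C$, so all the other
components are inactive. Among the indices in $\{3,\dots,r\}\setminus\{l\}$,
either one precedes another, or three have distinct points different from $p_l$.
In both cases Corollary~\ref{coro:span} shows that $C$ is inactive.

Now let $r=9$ and $D=(12;4^8,1)=-4K+3E_9$. The curve $E_9$ is common to all good
markings. Their other divisors $E_i$ run through the set $\cE$ of the $240$
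exceptional classes orthogonal to $E_9$. In a good marking $p_1,\dots,p_8$ are
distinct. At most one of $E_1,\dots,E_8$ is reducible, and it is the sum of
$E_9$ and a $(-2)$-curve. For $e,e'\in\cE$ we have
$$
(D-e-E_9)^2=3,\qquad(D-e-e')^2=2e\cdot e'-3 .
$$
So $D-e-E_9$ is full. If $e\cdot e'\ge1$, so are $D-e-e'$ and $D-e-e'+E_9$. By
Corollary~\ref{coro:span}(1), once $E_9$ is inactive, $e\in\cE$ is inactive
whenever it meets positively three inactive divisors among $E_1,\dots,E_8$ in
some good marking.

Choose a curve $e_0\in\cE$, and normalize $\varphi$ to vanish on $V_Z$,
$V_{E_9}$ and $V_{e_0}$. Take a good marking in which $e_0=(6;3,2^7,0)$.
Corollary~\ref{coro:span}(1), applied with $e_0$ and $E_9$, shows that at most
one irreducible $E_i$ is active. So at least six of $E_1,\dots,E_8$ are inactive.
Every $e\in\cE$ with $L\cdot e\ge2$ meets at least five of the eight
positively, and is therefore inactive. This includes the classes $2Z_8-E_i$
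with $i\le8$, which belong to another good marking. Each remaining $e\in\cE$
meets all of those positively, so it is inactive as well.
\end{proof}

Normalize $\varphi$ as in Proposition~\ref{prop:core}. By
Lemma~\ref{lem:active}, we must derive a contradiction from the existence of an
active member. Such a member does not contain $Z$, so its components have
nonnegative degree, and one of them has degree at most $d/3\le d-2$.

Among active curves of degree at most $d-2$, choose $C$ with $D\cdot C$ minimal
and, subject to this, with $\deg C$ maximal. Then $B=D-C$ has degree at least two,
and it is nef by Lemma~\ref{lem:descent}. Our choice has the following
consequence.
\begin{enumerate}
\item[$(**)$] Let $A$ be an effective divisor not containing $Z$, with
$0<\deg A\le d-2$. Then $A$ is inactive if $D\cdot A<D\cdot C$, or if
$D\cdot A=D\cdot C$ and $\deg C=0$.
\end{enumerate}
Fix a marking adapted to $B$. Write $B=(n;m_1,\dots,m_r)=-\kappa K+T$ as in
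\eqref{eqn:T}, and let $j\geq3$ be the last index with $m_j=\kappa$. Write
$C=(c;c_1,\dots,c_r)$. The $c_i$ are nonincreasing along indices with equal
$m_i$. If $a=0$ then $c\ge c_1+c_2+c_3$. Also
\begin{equation}
\label{eqn:DC}
D\cdot C=\kappa\deg C+T\cdot C+C^2,\qquad C^2\ge\deg C-2 .
\end{equation}
Suppose $c\ge2$. Then $c_i\ge0$ and $c_i+c_l\le c$ for $i\ne l$, because $C$
is not a component of the effective divisors $E_i$ and $L-E_i-E_l$.

\begin{prop}
\label{prop:many}
There is a set $I\subset\{3,\dots,r\}$, with $E_i$ inactive for all $i\in I$,
such that one of the following holds:
\begin{enumerate}
\item $I$ omits at most two of the indices $3,\dots,r$;
\item $\deg C=0$, $|I|\ge4$, and the $c_i$ with $i\in I$ take at most one
nonzero value.
\end{enumerate}
\end{prop}

\begin{proof}
If $D$ is nonnegative on all roots, it is standard after renumbering, and (1)
follows from Proposition~\ref{prop:core}. So let $\beta$ be a root with
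$D\cdot\beta<0$. Then $B\cdot\beta\ge1$ and $C\cdot\beta\le-2$. The only curve
with $c\le1$ which can satisfy the last inequality is $C=\beta$, and this is
excluded by $D\cdot\beta<0$. Hence $c\ge2$, and $c_l\ge2$ for all three indices
of $\beta$. It follows that $c\ge4$, and that $c\ge c_i+2$ for all $i$.

Let $\Sigma=\{l:c_l>0\}$. Write $C=C'+C''$, where
$C'=3L-\sum_{l\in\Sigma}E_l$. The classes $L,Q_1,Q_2,E_l$ are nonnegative on $C$
and on $C''$. We claim that
\begin{equation}
\label{eqn:claim}
T\cdot C\ge c_i+2,\qquad T\cdot C''\ge c_i-1\qquad(3\le i\le j).
\end{equation}
It is enough to find a summand $Y\in\{L,Q_1,E_l\}$ of $T$ with
$Y\cdot C\ge c_i+2$, since $Y\cdot C'\le3$. If $a\ge1$, take $Y=L$. If $a=0$
there are four cases.
\begin{itemize}
\item $a_1=0$. Then $D\cdot E_1\ge\dots\ge D\cdot E_j$, and $D$ is nonnegative on
the root of $\{1,2,3\}$. So $D\cdot E_l>D\cdot E_3$ for some $l>j$. This gives
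$c_l\ge c_3+2$, and we take $Y=E_l$.
\item $a_1\ge1$ and $c_2\ge2$. Take $Y=Q_1$, as $Q_1\cdot C\ge c_2+c_3$.
\item $a_2\ge1$ and $c_2\le1$. Here \eqref{eqn:claim} follows from
$(Q_1+Q_2)\cdot C\ge c$ and $Q_2\cdot C''=c-3$.
\item $a_1\ge1$, $a_2=0$ and $c_2\le1$. Then $c_2,\dots,c_j\le1$, so $\beta$
involves an index $l>j$. Hence $T\cdot C\ge Q_1\cdot C+c_l\ge4$, which suffices.
\end{itemize}

Suppose $\deg C\ge1$. For $i\ge3$, \eqref{eqn:DC} gives
$$
D\cdot C-D\cdot E_i\ge(T-E_i)\cdot C+u_i-1 .
$$
For $i\le j$ this is positive by \eqref{eqn:claim}. For $i>j$ it is positive if
$a$ or $a_1$ is nonzero. If $a=a_1=0$, it is positive unless $i$ is the index $l$
found above. So (1) holds by $(**)$.

Suppose $\deg C=0$ and $|\Sigma|\ge10$. Then $K\cdot C'\ge1$ and
$B\cdot C'\ge\deg B\ge3$, so $T\cdot C'\ge\kappa+3$. The inequality
$T\cdot C''\ge c_i-1$ also holds for $i>j$, since $E_i$ is then a summand of $T$.
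Hence
$$
D\cdot C\ge T\cdot C-2\ge\kappa+c_i\ge D\cdot E_i
$$
for all $i\ge3$. Again (1) holds by $(**)$.

Finally, suppose $\deg C=0$ and $|\Sigma|\le9$. Choose nine indices containing
$\Sigma$, and let $\delta=3L-\sum E_l$, summed over them. In the lattice spanned
by $L$ and these $E_l$, the sublattice $\delta^\perp$ is negative semidefinite with
radical $\bZ\delta$. It contains $C$ and $\beta$, and $(C-\beta)^2\ge0$. So
$C=\beta+t\delta$ with $t\ge1$. It follows that $B\cdot\beta=1$ and
$D\cdot\beta=-1$.

The indices of $\beta$ are exactly those with $c_l=t+1$, so they include their
predecessors. Moreover $\beta$ is not effective. Its reflection therefore gives a
new marking, in which $D$ has the former coordinates of $D-\beta=B+t\delta$.
Thus $D$ is standard there, after renumbering. Since $B\cdot\beta=1$, two indices
of $\beta$ have $m_l\ge\kappa$. Their new multiplicities are at least $\kappa+t$.
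Let $I$ consist of the indices $i\ge3$ not in $\beta$. These $E_i$ belong to the
new marking, with multiplicities at most $\kappa+t$, so we can number them after
those two. They are inactive by Proposition~\ref{prop:core}, and (2) holds.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{theo:cubic}]
Let $C+H$ be an active member, so that $H\in|B|$ is reducible. Put
$f_h=Q_h\cdot C$.

Suppose $B=tQ_1$ with $t\ge2$. Then $f_1=D\cdot Q_1\ge2$ and
$D\cdot C=tf_1+C^2\ge f_1$, with equality only if $\deg C=0$. By $(**)$ all
members of $|Q_1|$ are inactive. But $H$ is a sum of such members. So we may
assume, by Lemma~\ref{lem:subtract}(1), that $B-E_i$ is full for all $i\in I$.

{\em The case $\deg B=2$.} Here $\deg C\ge1$, so
Proposition~\ref{prop:many}(1) holds. By Corollary~\ref{coro:span}(1), the $p_i$
with $i\in I$ take at most two values.

If $B\ne Q_1$ then $\kappa\ge1$. Also $m_7\ge1$, since otherwise
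$\deg B\ge3\kappa$. So three indices in $I$ have $m_i\ge1$, and one of them
precedes another. This contradicts Corollary~\ref{coro:span}(2).

If $B=Q_1$, we use that some $E_i$ with $i\in I$ is reducible. Thus $|Q_1|$ has a
member with three components, and $f_1=D\cdot Q_1\ge3$. The components of $H$ are
negative and active, so $f_1\ge2D\cdot C\ge2(f_1-1)$. This is a contradiction.

{\em The case $\deg B\ge3$.} By Corollary~\ref{coro:span}, all $p_i$ with $i\in I$
equal one point $p$, and $m_i=0$ for all but one $i\in I$. At the indices in $I$
with $m_i=0$, the numbers $c_i=D\cdot E_i$ are positive and distinct, because $D$
is ample. This excludes Proposition~\ref{prop:many}(2). So there are at least four
such indices, with values at least $1,2,3,4$, and at most five $m_i$ are nonzero.
In particular
$$
m_6=0,\qquad c\ge7,\qquad f_1,f_2\ge4,\qquad c_i\le c-3\ \text{ for all }i .
$$

If $B=L$, then $D\cdot E_i=c_i<c-2\le D\cdot C$ for all $i$. So every $E_i$ is
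inactive. But $H$ contains one of them, a contradiction.

If $B\ne L$, put $Y=L$ when $B$ is a multiple of $L$, and $Y=Q_1$ otherwise. As
$m_6=0$, the class $B-Y$ is a nonempty sum of classes $L$, $Q_h$, $Z_l$ and
$Z_l-Q_1$, with $3\le l\le5$. These are full of degree at least two. So
$\deg Y\le d-2$, and there are $y\in R_Y$ and $g\in R_{B-Y}$ not vanishing at $p$.
Thus $R_B\subset(z,x_{E_i},yg)$ for $i\in I$. By $(**)$, we reach a contradiction
once we show that $D\cdot C>D\cdot Y$.

For $B=aL$ with $a\ge2$, the difference is at least $(a-1)(c-1)-3>0$. For $Y=Q_1$
we have $D\cdot Y=2\kappa+a+a_2+f_1$. So the difference is at least
$$
\theta=\kappa\deg C-2-2\kappa+a(c-1)+(a_1-1)f_1+a_2(f_2-1)+\sum_{l>j}u_lc_l .
$$
If $\kappa=0$, then $a_1\ge1$ and one of $a$, $a_1-1$, $a_2$ is positive. So
$\theta\ge1$.

If $\kappa\ge1$, then $j\le5$ and $s=\sum_{l>j}c_l\ge10$. The last term of
$\theta$ is at least $s+10(\kappa-1)$. When $a$ or $a_1$ is nonzero, this gives
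$\theta\ge8\kappa-3>0$. When $a=a_1=0$, we have $c_1\ge\dots\ge c_j$ and
$c\ge c_1+c_2+c_3$. Therefore
$$
\deg C+s=3c-c_1-\dots-c_j\ge2f_1 ,
$$
and $\theta\ge s/2+8\kappa-12>0$.
\end{proof}

\begin{coro}
\label{coro:unnodal}
In the situation of Theorem~\ref{theo:cubic}, suppose that $X$ has no
$(-2)$-curves. Then there is no minimal relation of degree $D$.
\end{coro}

\begin{proof}
The points $p_i$ are distinct in every marking. By Lemma~\ref{lem:subtract}(1)
and Corollary~\ref{coro:span}(1), no nef class of degree at least two carries a
minimal generator; for $tQ_1$ with $t\geq2$ this is clear. So all generators have
degree at most one, and there is no quadratic monomial of degree $D$.
\end{proof}

The hypothesis on $(-2)$-curves cannot be dropped.

\begin{exam}
\label{exam:ample}
Let $p$ be a point of a smooth plane cubic such that $\cO(1)\otimes\cO(-3p)$ has
infinite order. Blow up $p$ nine times along the cubic. Restriction to $Z$ shows
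that $h^0(-K)=1$, and that the only $(-2)$-curves are the $E_i-E_{i+1}$. The class
$$
e=(102;38,37,36,35,34,33,32,31,29)
$$
has degree $1$ and square $-1$, and it is positive on these curves. By the proof of
Lemma~\ref{lem:full}, it is the class of a $(-1)$-curve. Hence $D=L+e$ is ample,
with $\deg D=4$, $D^2=204$ and $D\cdot e=101$.

Every reducible member of $|L|$ contains $E_1$, so there is a minimal generator
$y$ of degree $L$. By \eqref{eqn:square}, the curves $\Gamma$ in \eqref{eqn:gen}
have $D\cdot\Gamma\le51$. So \eqref{eqn:gen} expresses $yx_e$ through monomials
divisible by generators other than $y$ and $x_e$. This relation has a nonzero
quadratic part, so it is minimal. Its degree is ample, of anticanonical degree
four.
\end{exam}

\end{document}
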